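\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of equidistribution for the periodic points of the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Heersink's theorem that the weighted periodic points of the Farey map, ordered by geodesic length, equidistribute with respect to Lebesgue measure. A trivial count of integers in a residue class determines the distribution near the neutral fixed point. Since the map permutes its periodic points, this determines the distribution everywhere. The proof uses no spectral theory, Tauberian theorem, ergodic theorem, or exponential sums. Pollicott's theorem on reduced quadratic irrationals follows as a corollary.
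\end{abstract}

\maketitle

\section{Introduction}

Periodic continued fractions code the closed geodesics on the modular surface (see Series \cite{S}), and so each of them carries a length. Pollicott \cite{P} showed that in order of length they equidistribute according to the Gauss measure. Heersink \cite{H} obtained the corresponding theorem for the Farey map. Here the invariant measure $dx/x$ is infinite, so each periodic point $\omega$ is given the weight $\omega$, and the limit is Lebesgue measure. The purpose of this paper is to prove Heersink's theorem, together with the asymptotic formula behind it, by elementary means.

Two methods have been applied to this problem. The first, used in \cite{P,H}, studies the spectrum of a complex family of transfer operators and finishes with a Tauberian theorem. The general counting theorems of Pollicott and Urba\'nski \cite{PU}, which cover the Farey map, are of this kind. The second counts nonnegative integer matrices of bounded trace. This count was studied by Kallies, \"Ozl\"uk, Peter and Snyder \cite{KOPS}. Boca \cite{Bo} and Ustinov \cite{U} obtained power savings from Weil's bound for Kloosterman sums, and Boca, Heersink and Merriman applied their method to the Farey map in the appendix to \cite{H}. That appendix is the closest earlier work to ours. The later papers \cite{BS,Si} on other continued fractions also use Kloosterman sums, and Matsusaka's recent proof of Pollicott's theorem on closed geodesics \cite{Ma} starts from Ustinov's result.

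We take from the second method the translation into matrices, and their parametrization by one column and a residue class (see also \cite{ABCZ}). Kloosterman sums enter that method in order to locate the residue class. We do not locate it, and simply accept an error of $1$ for each column. The total error is then as large as the main term, but on the interval $[0,\epsilon]$ it is at most of order $\epsilon$ times the main term. The Farey map permutes the periodic points being counted, so the error is also invariant under the map. A maximum principle of a few lines shows that these two properties force it to vanish.

Combining a rough count with invariance is a familiar strategy, found in the work of Bowen \cite{Bow} on periodic orbits and of Mirzakhani \cite{Mi} on simple closed curves (see the survey \cite{A}). The maximum principle is a variant of Doeblin's minorization argument for Markov chains. It reflects the fact that iterating the Farey map drives Lebesgue mass towards $0$, which was studied by Kesseb\"ohmer and Stratmann \cite{KS}. We use none of these results. What is new, as far as we know, is that accuracy at the neutral fixed point can replace both the cancellation in exponential sums and an appeal to ergodicity.

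Section \ref{Sec2} contains the definitions and the statement of the theorem. Section \ref{Sec3} proves the classical correspondence between periodic points and matrices in the form we need. Section \ref{Sec4} carries out the count and the maximum principle.

\section{The Gauss and Farey maps}\label{Sec2}

\subsection{The Gauss map}
Let $[a_1,a_2,\ldots]$ denote the continued fraction $1/(a_1+1/(a_2+\cdots))$ with digits $a_j\in\N=\{1,2,\ldots\}$. The Gauss map $G(x)=x^{-1}-\lfloor x^{-1}\rfloor$, $G(0)=0$, deletes the first digit. Write $Q_G$ for its set of nonzero periodic points. If $2n$ is the least even period of $\tau\in Q_G$, the length of $\tau$ is
\begin{equation}\label{lengthG}
\ell(\tau):=-2\sum_{j=1}^{2n}\log G^j(\tau).
\end{equation}
This is the length of the associated closed geodesic, although we will not need that interpretation. Put $Q_G(T):=\{\tau\in Q_G:\ell(\tau)\leq T\}$.

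\subsection{The Farey map}\label{ssec:F}
The Farey map is the continuous map of $[0,1]$ given by
\[F(x):=\frac{x}{1-x}\quad(0\leq x\leq\tfrac12),\qquad F(x):=\frac{1-x}{x}\quad(\tfrac12\leq x\leq1).\]
Its inverse branches are
\[u_0(x)=\frac{x}{1+x},\qquad u_1(x)=\frac{1}{1+x}.\]
It preserves the measure $dx/x$, because $|u_0'|/u_0+|u_1'|/u_1=1/x$.

Write $Q_F$ for the set of nonzero periodic points of $F$. They are irrational, since every rational is eventually sent to $0$. For irrational $x=[a_1,a_2,\ldots]$ we have $F^j(x)=[a_1-j,a_2,\ldots]$ when $0\leq j<a_1$. Only the last of these $a_1$ points lies in $(1/2,1)$, and $F^{a_1}=G$ near $x$. Hence every cycle in $Q_F$ meets $(1/2,1)$, and the $F$-images of its points in $(1/2,1)$ form a single cycle of $G$. Every cycle in $Q_G$ arises exactly once in this way. Following \cite{H}, we give all points of an $F$-cycle the length of this $G$-cycle, and put
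\[Q_F(T):=\{\omega\in Q_F:\ell(\omega)\leq T\}.\]
Thus $F$ permutes $Q_F(T)$, and maps $Q_F(T)\cap(1/2,1)$ bijectively onto $Q_G(T)$.

The length can be read off from $F$ alone. Let $r=r(\omega)$ be the least positive integer with $F^r(\omega)=\omega$ and $(F^r)'(\omega)>0$. Then
\begin{equation}\label{lengthF}
\ell(\omega)=\log\,(F^r)'(\omega).
\end{equation}
Indeed, let $\tau$ be a point of the associated $G$-cycle, and $n$ its least period under $G$. Since $G'(x)=-x^{-2}$, the derivative along one circuit of the $F$-cycle is $(-1)^n\prod_{j=1}^nG^j(\tau)^{-2}$. So $F^r$ makes one circuit if $n$ is even and two if $n$ is odd, in agreement with \eqref{lengthG}.

We can now state the theorem. Its two assertions are formula (4.1) and Theorem 2.2 of \cite{H}.

\begin{theorem}\label{T1}
For every $f\in C([0,1])$,
\begin{equation}\label{main}
\lim_{T\to\infty}e^{-T}\sum_{\omega\in Q_F(T)}\omega f(\omega)=\frac{3}{\pi^2}\int_0^1f(x)\,dx.
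\end{equation}
Consequently,
\[\lim_{T\to\infty}\frac{\sum_{\omega\in Q_F(T)}\omega f(\omega)}{\sum_{\omega\in Q_F(T)}\omega}=\int_0^1f(x)\,dx.\]
\end{theorem}

In \cite{H} the Farey map is treated by way of the Gauss map. We can go in the opposite direction and recover Pollicott's theorem.

\begin{corollary}
For every $\phi\in C([0,1])$,
\[\lim_{T\to\infty}e^{-T}\sum_{\tau\in Q_G(T)}\phi(\tau)=\frac{3}{\pi^2}\int_0^1\frac{\phi(y)}{1+y}\,dy.\]
\end{corollary}

\begin{proof}
Approximation from above and below extends \eqref{main} to Riemann integrable $f$. Take $f(x)=\phi(F(x))/x$ for $x>1/2$ and $f(x)=0$ otherwise, and substitute $x=1/(1+y)$ in the integral.
\end{proof}

\begin{remark}
Like Theorem \ref{T1} itself, our proof gives no error term. For power savings one should still use the method of \cite{Bo,U} and the appendix to \cite{H}.
\end{remark}

\section{Periodic points and matrices}\label{Sec3}

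We let $\gamma=\mat abcd$ act by $\gamma(x)=(ax+b)/(cx+d)$, so that $u_0=\mat1011$ and $u_1=\mat0111$. A \emph{word} is a nonempty product of these two matrices. The words of length $n$ are the inverse branches of $F^n$.

\begin{lemma}\label{L1}
The words are exactly the integer matrices $\mat abcd$ with $ad-bc=\pm1$, $0\leq a\leq c$ and $0\leq b\leq d$. Distinct words give distinct matrices.
\end{lemma}

\begin{proof}
This is the Euclidean algorithm. The set $\mathcal S$ of such matrices is stable under left multiplication by $u_0$ and $u_1$, and this multiplication increases $c+d$. Its elements have $c,d\geq1$, and those with $c+d=2$ are $u_0$ and $u_1$.

Let $\gamma\in\mathcal S$ have $c+d>2$. The distinct fractions $a/c$ and $b/d$ differ by $\frac1{cd}<\frac1{2c}+\frac1{2d}$, so $1/2$ is not strictly between them. Thus either both are at most $1/2$, or both are at least $1/2$. These are the respective conditions for
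\[u_0^{-1}\gamma=\mat{a}{b}{c-a}{d-b}\quad\text{and}\quad u_1^{-1}\gamma=\mat{c-a}{d-b}{a}{b}\]
to lie in $\mathcal S$, and exactly one of them holds. Now use induction on $c+d$.
\end{proof}

Define
\[\Gamma:=\left\{\mat abcd\in\SL_2(\Z):a\geq1,\ 1\leq b<d\right\}.\]
This is the set of words of determinant $1$ other than the powers of $u_0$. Indeed, in $\Gamma$ we have $bc=ad-1\geq a(d-1)\geq ab$, so $c\geq a$ and Lemma \ref{L1} applies. Conversely, a word of determinant $1$ has $0\leq b/d<a/c\leq1$, and $b=0$ only if it is $\mat10c1=u_0^c$.

\begin{proposition}\label{P1}
Each $\gamma\in\Gamma$ has a unique positive fixed point $\omega_\gamma$, and
\begin{equation}\label{location}
\frac bd<\omega_\gamma<\frac ac=\frac bd\left(1+\frac1{bc}\right).
\end{equation}
There is a bijection $\Gamma\to Q_F\times\N$ of the form $\gamma\mapsto(\omega_\gamma,k)$ under which
\begin{equation}\label{trace}
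a+d=2\cosh\bigl(k\ell(\omega_\gamma)/2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The fixed points solve $cx^2+(d-a)x-b=0$, so exactly one is positive. It satisfies \eqref{location} because $\gamma$ maps $(0,\infty)$ onto $(b/d,a/c)$. If $\gamma$ is a word of length $n$, then $F^n\circ\gamma$ is the identity on $[0,1]$. So $\omega=\omega_\gamma$ satisfies
\[F^n(\omega)=\omega,\qquad(F^n)'(\omega)>0.\]
Conversely, if $\omega\in Q_F$ and $n\in\N$ satisfy these two conditions, then exactly one inverse branch of $F^n$ fixes $\omega$. This branch is increasing and is not a power of $u_0$, so it belongs to $\Gamma$. For a given $\omega$ the conditions hold precisely when $n=k\,r(\omega)$ with $k\in\N$. This gives the bijection.

By \eqref{lengthF} we have $(c\omega+d)^{-2}=\gamma'(\omega)=e^{-k\ell(\omega)}$. Since $c\omega+d$ is an eigenvalue of $\gamma$, with eigenvector $(\omega,1)$, the two eigenvalues are $e^{\pm k\ell(\omega)/2}$. This proves \eqref{trace}.
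\end{proof}

In particular each $Q_F(T)$ is finite. Also $\ell(\omega)>1$ for all $\omega\in Q_F$, since $a+d\geq3$ on $\Gamma$.

\section{Proof of equidistribution}\label{Sec4}

For $f\in C([0,1])$, put $\|f\|_1:=\int_0^1|f(x)|\,dx$ and
\[S_f(T):=\sum_{\omega\in Q_F(T)}\omega f(\omega),\qquad
D(f):=\limsup_{T\to\infty}\left|e^{-T}S_f(T)-\frac3{\pi^2}\int_0^1f(x)\,dx\right|.\]
Clearly $D(f+g)\leq D(f)+D(g)$. We must show that $D$ vanishes identically.

\subsection{A rough count}

\begin{lemma}\label{L2}
For every $f\in C([0,1])$ we have $D(f)\leq\int_0^1x|f(x)|\,dx$.
\end{lemma}

\begin{proof}
Let $N=2\cosh(T/2)$, so that $N^2\sim e^T$. By Proposition \ref{P1},
\begin{equation}\label{powers}
\tilde S_f(T):=\sum_{\gamma\in\Gamma,\ a+d\leq N}\omega_\gamma f(\omega_\gamma)=\sum_{1\leq k\leq T}S_f(T/k).
\end{equation}
To specify a matrix in this sum, we choose coprime integers $1\leq b<d\leq N$, and then an integer $a\in(0,N-d]$ with $ad\equiv1\pmod b$. The number of choices of $a$ is
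\begin{equation}\label{trivial}
\frac{N-d}{b}+\theta,\qquad|\theta|\leq1,
\end{equation}
which is at most $N/b$.

Since $bc=ad-1\geq d-1$, it follows from \eqref{location} and the uniform continuity of $f$ that
\[\left|\omega_\gamma f(\omega_\gamma)-\frac bdf\Bigl(\frac bd\Bigr)\right|\leq\epsilon_d\,\frac bd,\]
where $\epsilon_d$ depends only on $f$ and $d$ and tends to $0$ as $d\to\infty$. Replacing $\omega_\gamma$ by $b/d$ therefore changes $\tilde S_f(T)$ by at most $N\sum_{d\leq N}\epsilon_d=o(N^2)$. By \eqref{trivial} we obtain $\tilde S_f(T)=M+R+o(N^2)$, where
\[M=\sum_{d\leq N}\frac{N-d}{d}\sum_{\substack{1\leq b<d\\(b,d)=1}}f\Bigl(\frac bd\Bigr),\qquad
|R|\leq\sum_{d\leq N}\ \sum_{1\leq b<d}\frac bd\left|f\Bigl(\frac bd\Bigr)\right|.\]
The inner sum in the bound for $R$ is $d$ times a Riemann sum, so
\[\limsup_{N\to\infty}\frac{|R|}{N^2}\leq\frac12\int_0^1x|f(x)|\,dx.\]
For $M$, let $I_q:=q^{-1}\sum_{1\leq j<q}f(j/q)$, which tends to $\int_0^1f$. Detecting coprimality with the M\"obius function $\mu$ gives
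\[\frac{M}{N^2}=\sum_{k\geq1}\frac{\mu(k)}{k}\cdot\frac1{N^2}\sum_{q\leq N/k}(N-kq)I_q.\]
The $k$th term tends to $\frac{\mu(k)}{2k^2}\int_0^1f$ and is bounded in modulus by $\|f\|_\infty/(2k^2)$. Hence
\[\lim_{N\to\infty}\frac M{N^2}=\frac1{2\zeta(2)}\int_0^1f(x)\,dx=\frac3{\pi^2}\int_0^1f(x)\,dx.\]

This proves the lemma with $\tilde S_f$ in place of $S_f$. Taking $f=1$ shows that $S_1(T)\leq\tilde S_1(T)=O(e^T)$. The terms with $k\geq2$ in \eqref{powers} therefore contribute at most $\|f\|_\infty TS_1(T/2)=O(Te^{T/2})$, and may be discarded.
\end{proof}

\subsection{Invariance and a maximum principle}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\kappa\geq0$ be the least constant such that
\[D(f)\leq\kappa\|f\|_1\qquad\text{for all }f\in C([0,1]).\]
It exists by Lemma \ref{L2}. Suppose that $\kappa>0$, and fix an integer $n>1/\kappa$. Given $f\in C([0,1])$, define
\[f_n(x):=\frac{F^n(x)}{x}\,f(F^n(x)).\]
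On $[0,\frac1{n+1}]$ we have $F^n(x)=x/(1-nx)$, so $f_n$ extends continuously to $x=0$. Since $F$ permutes $Q_F(T)$, we have $S_{f_n}(T)=S_f(T)$. Since $F$ preserves $dx/x$, we have $\int_0^1f_n=\int_0^1f$ and $\|f_n\|_1=\|f\|_1$. In particular $D(f_n)=D(f)$.

Write $f_n=g+h$, where $g$ is $f_n$ restricted to $[0,1/n]$ and $h$ is $f_n$ restricted to $[1/n,1]$, both extended by zero. These functions are continuous because $F^n(1/n)=0$. The substitution $x=y/(1+ny)$ shows that $g$ carries a definite share of the mass:
\[\|g\|_1\geq\int_0^{1/(n+1)}|f_n(x)|\,dx=\int_0^1\frac{|f(y)|}{1+ny}\,dy\geq\frac{\|f\|_1}{n+1}.\]
Apply Lemma \ref{L2} to $g$ and the definition of $\kappa$ to $h$. As $\|g\|_1+\|h\|_1=\|f\|_1$, we get
\[D(f)=D(g+h)\leq\frac1n\|g\|_1+\kappa\|h\|_1
=\kappa\|f\|_1-\Bigl(\kappa-\frac1n\Bigr)\|g\|_1
\leq\left(\kappa-\frac{\kappa-1/n}{n+1}\right)\|f\|_1.\]
This holds for every $f$, contradicting the minimality of $\kappa$. Thus $\kappa=0$, which is \eqref{main}. Dividing \eqref{main} by its special case $f=1$ gives the second assertion.
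\end{proof}

\end{document}
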